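\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}

\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\WW{\mathbb{W}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cX{\mathcal{X}}
\def\la{\lambda}
\def\be{\beta}
\def\de{\delta}
\def\De{\Delta}
\def\ra{\rightarrow}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\git}{\mathbin{/\mkern-6mu/}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Exceptional collections on Kirwan desingularizations}
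\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a self-dual representation of a complex reductive group $G$, with a stable point. We prove that the Kirwan desingularization of $\PP(V)\git G$, viewed as a smooth Deligne--Mumford stack, has a full exceptional collection which is permuted by all symmetries of the pair $(G,V)$. There is no restriction on the group or on the strictly semistable locus. The proof rests on two results about window categories of Artin stacks: an analogue of Beilinson's collection, and an analogue of Orlov's blow-up formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Castravet and Tevelev \cite{CT1,CT2,CT3} proved the conjecture of Manin and Orlov that $\overline{\mathcal M}_{0,n}$ carries a full exceptional collection permuted by $S_n$. Much of their work concerns GIT quotients of products of projective lines and the Kirwan desingularizations of these quotients. In \cite{CT2} the group is $\GG_m$, one blow-up suffices, and the collection combines line bundles from a window with sheaves on the exceptional divisors.

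\smallskip

One would like to know whether this reflects a general property of GIT quotients. Does the Kirwan desingularization of $\PP(V)\git G$ have a full exceptional collection, and can the collection be chosen to respect all symmetries? If $G$ is a torus, a collection exists by Kawamata's theorem \cite{Ka}, which does not address symmetries. Halpern-Leistner and Kemboi \cite{HLK} treat a class of linear quotients by groups of rank two, without strictly semistable points. We answer both questions for every reductive group, under one hypothesis on the representation.

\begin{notn}
We work over $\CC$. Reductive groups need not be connected. A representation $V$ of a reductive group $G$ is \emph{symmetric} if its multiset of weights is invariant under $\be\mapsto-\be$, i.e., if $V$ is self-dual for the identity component $G^\circ$. If $\PP(V)$ has a stable point, Kirwan's procedure \cite{Ki} gives a canonical sequence of smooth $G$-varieties
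$$Y_m\ra\ldots\ra Y_1\ra Y_0=\PP(V)^{ss}$$
such that $G$ acts on $Y_m$ with finite stabilizers (see Section~\ref{prelim}). The \emph{Kirwan desingularization} is the smooth proper Deligne--Mumford stack $\cK(V,G)=[Y_m/G]$.
\end{notn}

\begin{thm}\label{main}
Let $V$ be a symmetric representation of a reductive group $G$ such that $\PP(V)$ has a stable point. Then $\cK(V,G)$ has a canonical full exceptional collection. If $G$ is a normal subgroup of an algebraic group $\Gamma$ acting linearly on $V$, then $\Gamma$ permutes this collection. In particular, $K_0(\cK(V,G))$ is a permutation $\Gamma/G$-module.
\end{thm}

The symmetry hypothesis holds for all orthogonal and symplectic representations. It holds for \emph{every} representation if $G^\circ$ is semisimple without factors of type $A_r$ $(r\ge2)$, $D_{2r+1}$ or $E_6$. So the theorem covers, for instance, the GIT moduli spaces of binary forms, of curves in $\PP^1\times\PP^1$, of divisors in a smooth quadric, and of tuples of matrices up to conjugation and scaling.

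The collection is built one blow-up at a time. The stacks $[Y_k/G]$ with $k<m$ have infinite stabilizers, and we keep track of a subcategory of their derived categories.

\begin{defn}\label{window}
Let $G$ be reductive, and let $Y$ be a smooth $G$-variety with a good quotient $\pi:Y\ra X$. Let $H\subseteq G$ be a closed connected normal subgroup such that $G^\circ$ is generated by $H$ and a subgroup acting trivially on $Y$. (The main case is $H=G^\circ$.) We say that $(Y,G,H)$ is \emph{symmetric} if, for every $\la:\GG_m\ra H$ and every fixed point $y\in Y^\la$, the $\la$-weights of $T_yY$ are symmetric. Put
$$\eta(y,\la)=(\text{sum of the positive $\la$-weights of $T_yY$})-(\text{sum of the positive $\la$-weights of $\operatorname{Lie}H$}).$$
Fix $\de\in\operatorname{Hom}(G,\GG_m)\otimes\mathbb Q$. The \emph{window} $\WW_G(Y)\subseteq D^b_G(Y)$ consists of the objects whose derived fibers have $\la$-weights $w$ with
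$$|w-\pr\la\de|\le\tfrac12\,\eta(y,\la)\quad\text{for all such }(y,\la).$$
If $H$ acts with finite stabilizers, then $\WW_G(Y)=D^b_G(Y)$.
\end{defn}

These are the magic windows of \cite{SV1,HLS}, also called quasi-BPS categories. For intrinsic versions on stacks see \cite{Pa,BPT}.

\begin{defn}\label{length}
Let $G$ be connected, and let $V$ be symmetric with weights $\be_1,\ldots,\be_n$. Let $\rho$ be the half-sum of the positive roots, and consider the zonotope
$$\De=\De(V)=\sum_{i=1}^n\left[-\tfrac14,\tfrac14\right]\be_i.$$
A dominant weight $\mu$, and the irreducible representation $V_\mu$, are \emph{admissible} if $\mu+\rho-\de\in\De$. In this case let $F$ be the smallest face of $\De$ containing $\mu+\rho-\de$. The \emph{length} of $\mu$ is
$$\ell(\mu)=\tfrac12\big(n+\#\{i\,|\,\be_i\text{ is parallel to }F\}\big),$$
where the zero weight is parallel to every face. We call $\mu$ \emph{interior} if $F=\De$, i.e., if $\ell(\mu)=n$. Otherwise $\mu$ is a \emph{boundary} weight. We write $P_\mu(j)=V_\mu\otimes\cO(j)$.
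\end{defn}

\begin{thm}\label{linear}
Let $V$ be a symmetric representation of a connected reductive group $G$.
\begin{enumerate}
\item If $\mu,\nu$ are admissible and $i-j<\ell(\nu)$, then on $[\PP(V)^{ss}/G]$ we have
$$\RHom(P_\mu(i),P_\nu(j))=(\Sym^{j-i}V^*\otimes V_\mu^*\otimes V_\nu)^G,$$
where negative symmetric powers are zero.
\item The vector bundles
$$P_\mu(-j),\qquad \mu\text{ admissible},\quad 0\le j<\ell(\mu),$$
form a full strong exceptional collection in $\WW_G(\PP(V)^{ss})$. They are ordered by decreasing $j$, and bundles with the same $j$ are orthogonal.
\end{enumerate}
\end{thm}

Next we describe the effect of a blow-up.

\begin{notn}\label{transform}
Let $(Y,G,H)$ be symmetric. Let $Z\subset Y$ be a smooth closed invariant subvariety, everywhere of positive codimension, all of whose orbits are closed. The \emph{transform} $b:Y'\ra Y$ along $Z$ is the complement in $\Bl_ZY$ of the proper transform of $\pi^{-1}\pi(Z)$. Let $e:E\ra Y'$ be the exceptional divisor and $q:E\ra Z$ the projection. Put
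$$\cO(1)=\cO(-E),\qquad \Phi_j(B)=e_*\big(q^*B\otimes\cO(-j)\big).$$
For $z\in Z$, the normal space $N_z$ is a symmetric representation of $R_z=(H_z)^\circ$. Let $\cB_j\subseteq D^b_G(Z)$ consist of the objects whose fiber at each $z$ contains only representations of $R_z$ which are admissible for $N_z$ and have length $>j$. It is an orthogonal direct summand of $D^b_G(Z)$.
\end{notn}

\begin{thm}\label{blowup}
Let $c$ be the largest codimension of a component of $Z$. The functor $b^*$ is fully faithful on $\WW_G(Y)$, the functor $\Phi_j$ is fully faithful on $\cB_j$ for $j\geq1$, and there is a semi-orthogonal decomposition
$$\WW_G(Y')=\big\langle\Phi_{c-1}(\cB_{c-1}),\ldots,\Phi_1(\cB_1),\ b^*\WW_G(Y)\big\rangle.$$
\end{thm}

For the trivial group, Theorems~\ref{linear} and~\ref{blowup} are the theorems of Beilinson and Orlov. Theorem~\ref{blowup} is not limited to linear quotients. It applies to the blow-up studied in \cite{CT2}. It also applies to moduli of semistable vector bundles on a curve of genus at least two, whose Luna slices are symmetric. Iterating it realizes the window as a semi-orthogonal component of the derived category of the Kirwan desingularization.

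\smallskip

The closest earlier work is that of \v Spenko and Van den Bergh. For generic actions without boundary weights, the window is a noncommutative crepant resolution \cite{SV1}. The collection in Theorem~\ref{linear} is then rectangular, as expected from Orlov's theorem on graded Gorenstein algebras \cite{Or}. In \cite{SV2} they embed noncommutative crepant resolutions in the derived category of the Kirwan desingularization and describe the complement. Theorem~\ref{blowup} is an analogue which needs no crepancy, and its shape goes back to Kuznetsov \cite{Ku}. Lefschetz decompositions of windows for Pfaffian varieties appear in \cite{RS}.

Two new points are needed for Theorem~\ref{main}. First, we must handle boundary weights: if $G$ is semisimple, then $\de=0$ and they cannot be perturbed away. We prove Theorems~\ref{linear} and~\ref{blowup} by a joint induction, which treats boundary weights through Levi subgroups and interior weights through Serre duality on $\cK(V,G)$. Second, we need exceptional collections on the centers of the blow-ups, which in general are not themselves Kirwan desingularizations.

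\smallskip

We do not settle the question for non-symmetric $V$, such as forms in three or more variables. A different method seems necessary there, since even toric Fano varieties need not have full exceptional collections of line bundles \cite{Ef}.

\smallskip

\noindent{\bf Organization of paper.} Section~\ref{prelim} collects facts about local models and admissible weights. Section~\ref{sec blowup} proves Theorem~\ref{blowup}, assuming Theorem~\ref{linear} for representations of dimension at most $\dim Y$. Section~\ref{sec linear} proves Theorem~\ref{linear} by induction on $\dim V$, using Theorem~\ref{blowup} only when $\dim Y<\dim V$. Section~\ref{sec main} proves Theorem~\ref{main}. All functors are derived, and all morphisms are equivariant unless stated otherwise.

\section{Preliminaries on Kirwan desingularizations}\label{prelim}

\subsection{Local models}\label{local}
Keep Notation~\ref{transform} and fix $z\in Z$. Luna's slice theorem \cite{Lu1} provides a smooth affine $G_z$-invariant locally closed subvariety $S\ni z$ and equivariant maps
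$$Y\longleftarrow G\times_{G_z}S,\qquad S\longrightarrow T_zS=N_0\oplus N_z.$$
Both are strongly \'etale, i.e., obtained by base change from \'etale maps of good quotients. Here $N_0=T_z(Z\cap S)$. We choose the coordinates along $N_z$ in the ideal of $Z$, so that, after shrinking, $Z\cap S$ is the preimage of $N_0$. ``Shrinking $S$'' always means passing to the preimage of an affine neighborhood of the image of $z$ in $S\git G_z$.

All orbits in $Z$ are closed, so $R_z$ acts trivially on $N_0$ and on $Z\cap S$. Hence equivariant sheaves on $Z$ split canonically according to the representations of $R_z$ in their fibers. This shows that $\cB_j$ is a direct summand.

The transform commutes with strongly \'etale base change. The transform of $N_0\oplus N_z$ along $N_0$ is
\begin{equation}\label{model}
N_0\times\Tot\big(\cO_{\PP(N_z)^{ss}}(-1)\big).
\end{equation}
Thus $Y'\setminus E=Y\setminus\pi^{-1}\pi(Z)$, and the fiber of $E$ over $z$ is $\PP(N_z)^{ss}$. Also, $Y'$ is the semistable locus of $\cO(1)$ relative to $X$. So it has a good quotient, projective over $X$, to which a power of $\cO(1)$ descends as a relatively ample line bundle.

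If a one-parameter subgroup $\la$ fixes a semistable point of a projective space, then it acts trivially on the corresponding line. It follows from \eqref{model} that at every $\la$-fixed point $y'\in Y'$ the line bundle $\cO(1)$ has weight zero, and $T_{y'}Y'$ has the same weights as $T_{b(y')}Y$. Therefore $(Y',G,H)$ is symmetric and
\begin{equation}\label{eta}
\eta(y',\la)=\eta(b(y'),\la).
\end{equation}
In particular, $b^*$ and twisting by $\cO(1)$ preserve windows. Finally, at a point of $S$ the tangent space to $G\times_{G_z}S$ differs from that to $S$ by $\operatorname{Lie}H/\operatorname{Lie}R_z$. So the window of $(G\times_{G_z}S,G,H)$ is the window of $(S,G_z,R_z)$.

\subsection{The Kirwan sequence}\label{kirwan}
We use the following results of \cite[Sections 5, 6]{Ki} and \cite{Re}; see also \cite{ER}. Assume that $Y_0=\PP(V)^{ss}$ has a stable point. Given $Y_k$, let $d_k$ be the largest dimension of a stabilizer on $Y_k$. If $d_k>0$, let $Z_k$ be the locus where it is attained. Then $Z_k$ is smooth and closed, and its orbits are closed. It is a finite disjoint union of varieties
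\begin{equation}\label{center}
G\times_{N_G(R)}Y_k^R,\qquad R\text{ connected reductive},\quad\dim R=d_k.
\end{equation}
One defines $Y_{k+1}$ as the transform of $Y_k$ along $Z_k$. Then $d_{k+1}<d_k$, and the process stops when $d_m=0$. The stack $[Y_m/G]$ is smooth, proper and Deligne--Mumford, with projective coarse space.

\subsection{Admissible weights}
Let $G$ be connected, with Weyl group $W$, and let $V$ be symmetric. Write $\eta_\la$ for the value of $\eta(y,\la)$ at the origin of $V$. It is also the value at every $\la$-fixed point of $V$ or of $\PP(V)^{ss}$.

\begin{lemma}\label{weights}
A dominant weight $\mu$ is admissible if and only if
$$|\pr\la{\chi-\de}|\le\eta_\la/2$$
for all weights $\chi$ of $V_\mu$ and all $\la$. If $\mu$ is interior, the inequality is strict whenever $\la$ acts nontrivially on $V$. If it is strict for all $\la\ne0$, then $\mu$ is interior.
\end{lemma}

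\begin{proof}
The support function of $\De$ is $\frac14\sum_i|\pr\la{\be_i}|$. For dominant $\la$ it equals $\eta_\la/2+\pr\la\rho$, while the largest $\la$-weight of $V_\mu$ is $\pr\la\mu$. To test whether a dominant point lies in the $W$-invariant polytope $\De$, or in its interior, it suffices to use dominant $\la$. Since $\eta_\la$ is invariant under $W$ and under $\la\mapsto-\la$, the lemma follows.
\end{proof}

We will need Theorem~\ref{linear} for the pairs $(G,H)$ of Definition~\ref{window}. Let $V$ be a representation of $G$ such that $(V,G,H)$ is symmetric. An irreducible representation $U$ of $G$ restricts to a sum of $G$-conjugate irreducible representations of $H$. We call $U$ admissible if these are admissible, and write $\ell(U)$ for their common length.

\begin{lemma}\label{disconnected}
Assume that Theorem~\ref{linear} holds for $H$ acting on $V$. Then its part $(1)$ holds for admissible representations of $G$. Moreover, every object of $\WW_G(\PP(V)^{ss})$ is isomorphic to a bounded complex of finite direct sums of the bundles
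\begin{equation}\label{bundles}
U(-j),\qquad U\text{ admissible},\quad 0\le j<\ell(U).
\end{equation}
\end{lemma}

\begin{proof}
The semistable loci for $G$ and $H$ agree, so the first assertion follows by taking $G/H$-invariants.

Let $A$ be in the window. For $j=0,1,\ldots,\dim V-1$ in turn, do the following. Let $M_j$ be the sum of the admissible $H$-isotypic components of length $>j$ in the non-equivariant cohomology $H^*(\PP(V)^{ss},A(j))$. It is a graded representation of $G$, and it is finite-dimensional because the good quotient is projective. Replace $A$ by the cone of the evaluation map $M_j\otimes\cO(-j)\ra A$.

After restriction to $H$, these operations are the successive left mutations through the collection of Theorem~\ref{linear}. So the last cone is zero, and the bundles \eqref{bundles} generate the window. They have no higher $\Ext$'s between them, so every object they generate is a bounded complex of their direct sums.
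\end{proof}

\section{Proof of Theorem \ref{blowup}}\label{sec blowup}

In this section we assume Theorem~\ref{linear} for representations of dimension at most $\dim Y$.

The statement is local on $X$ in the \'etale topology; compare \cite{AE}. Indeed, equivariant perfect complexes satisfy \'etale descent. Our subcategories are defined by conditions on fibers, and our functors commute with base change. So full faithfulness and semi-orthogonality can be checked locally. Once they hold, the decomposition of an object is unique and functorial wherever it exists, and local decompositions glue.

Away from $\pi(Z)$ there is nothing to prove. By \S\ref{local} we may therefore assume that
$$Y=S,\qquad G=G_z,\qquad H=R_z,$$
and we may shrink $S$ as needed. Put $\PP=\PP(N_z)^{ss}$. Then $E=Z\times\PP$. Let $\iota:\PP\ra Y'$ be the fiber over $z$, and let $r:Y'\ra\PP$ be the retraction given by \eqref{model}. We have $r^*\cO(1)=\cO(1)$.

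By the equivariant Nakayama lemma, after shrinking, an object of $\WW_G(Y)$ is a bounded complex of sums of bundles $U\otimes\cO$ with $U$ admissible. These bundles lie in the window by Lemma~\ref{weights}. Likewise, an object of $\cB_j$ is a complex of sums of bundles $U\otimes\cO_Z$ with $\ell(U)>j$. We denote all of these bundles, and their pull-backs, by $U$. The exact sequences
\begin{equation}\label{ses}
0\ra U(-j+1)\ra U(-j)\ra\Phi_j(U)\ra0
\end{equation}
on $Y'$ show that $\Phi_j(\cB_j)\subseteq\WW_G(Y')$.

\subsection{Semi-orthogonality}
Let $U,U'$ be admissible. Theorem~\ref{linear}(1) gives
$$\bigoplus_{k\ge0}R\Gamma\big(\PP,U^*\otimes U'(k)\big)^H=(\CC[N_z]\otimes U^*\otimes U')^H.$$
Tensor with $\CC[N_0]$, take $G/H$-invariants, and apply flat base change. By \eqref{model}, we get $\RHom_{Y'}(U,U')=\RHom_Y(U,U')$. So $b^*$ is fully faithful on the window. In the same way,
\begin{equation}\label{onE}
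\RHom_E(U,U'(-k))=\begin{cases}\RHom_Z(U,U')&\text{if }k=0,\\0&\text{if }0<k<\ell(U').\end{cases}
\end{equation}

Now let $0<j'<\ell(U')$. By adjunction and \eqref{onE}, $\RHom(b^*U,\Phi_{j'}U')=0$. For $1\le j\le j'$, the complex $e^*\Phi_jU$ is an extension of $U(-j)$ by $U(-j+1)[1]$. Since $0<j'-j+1<\ell(U')$, the second term has no morphisms to shifts of $U'(-j')$. Hence
$$\RHom(\Phi_jU,\Phi_{j'}U')=\RHom_E(U,U'(j-j')).$$
By \eqref{onE}, this is zero for $j<j'$ and equals $\RHom_Z(U,U')$ for $j=j'$.

\subsection{Fullness}
Let $A\in\WW_G(Y')$. Then $\iota^*A\in\WW_G(\PP)$. By Lemma~\ref{disconnected}, $\iota^*A$ is a bounded complex $T^\bullet$ of sums of the bundles \eqref{bundles}. By \eqref{ses}, the pull-backs of these bundles under $r$ lie in the right hand side of the decomposition. We show, by induction on the number of nonzero terms of $T^\bullet$, that after shrinking they generate $A$.

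The set-theoretic fiber of $Y'\ra X$ over $\pi(z)$ is $\PP$. Closed invariant subsets of $Y'$ have closed images in $X$. So any closed invariant subset which misses $\PP$ disappears after shrinking. In particular, if $T^\bullet=0$, we may assume $A=0$.

Otherwise let $T=T^d$ be the last nonzero term. By the same remark and Nakayama's lemma, we may assume that $A$ has no cohomology sheaves in degrees $>d$. It suffices to lift the inclusion $T[-d]\ra\iota^*A$ to a morphism $r^*T[-d]\ra A$, because the cone of a lift restricts to a shorter complex on $\PP$.

Serre vanishing on $Y'\git G$, which is projective over the affine variety $X$, gives
\begin{equation}\label{vanish}
\Ext^p(r^*T,A(k))=0\quad\text{for all }p>d,
\end{equation}
provided $k\ge k_0$ for some $k_0\ge1$. For $0\le k<k_0$ consider the bounded complex of coherent sheaves
$$\Big(q_*\big((r^*T^\vee\otimes A(k))|_E\big)\Big)^H$$
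on the affine variety $Z$. Its derived fiber at $z$ is $R\Gamma(\PP,T^\vee\otimes T^\bullet(k))^H$, which lies in degrees $\le d$ by Theorem~\ref{linear}(1). After shrinking, the complex itself lies in degrees $\le d$, and its cohomology in degree $d$ surjects onto that of the fiber. Taking $G/H$-invariant sections, we find that
\begin{itemize}
\item[(a)] $\Ext^p_E(r^*T,A(k)|_E)=0$ for $p>d$ and $0\le k<k_0$;
\item[(b)] $\Ext^d_E(r^*T,A|_E)\ra\Ext^d_\PP(T,\iota^*A)$ is surjective.
\end{itemize}
By (a) and the triangles $A(k+1)\ra A(k)\ra e_*A(k)|_E$, descending induction proves \eqref{vanish} for all $k\ge0$. The case $k=1$ shows that $\Ext^d(r^*T,A)\ra\Ext^d_E(r^*T,A|_E)$ is surjective. Together with (b), this gives the lift.\qed

\section{Proof of Theorem \ref{linear}}\label{sec linear}

In this section $G$ is connected, $V$ is symmetric, and $n=\dim V$. Let $\GG_m$ act on $V$ by scaling, and put
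$$\cV=[V/(G\times\GG_m)],\qquad \cX=[\PP(V)^{ss}/G].$$
Then $\cX\subset\cV$ is the complement of the nullcone. The bundles $P_\mu(j)$ are defined on $\cV$. Theorem~\ref{linear}(1) will follow once we show that
\begin{equation}\label{res}
\RHom_\cV(P_\mu(i),P_\nu(j))\ra\RHom_\cX(P_\mu(i),P_\nu(j))
\end{equation}
is an isomorphism for $i-j<\ell(\nu)$.

\subsection{Generalities on windows}
Standard weight estimates give half of the range.

\begin{lemma}\label{half}
Let $n>0$ and let $\mu,\nu$ be admissible. Then \eqref{res} is an isomorphism for $i-j<n/2$. If $\mu$ or $\nu$ is interior, it is an isomorphism for $i-j\le n/2$.
\end{lemma}

\begin{proof}
We use the quantization theorem \cite{Te}, \cite[Theorem 3.29]{HL}. It says that removing the unstable locus does not change the invariant cohomology of a vector bundle if, along the center of each Kempf--Ness stratum, its weights are smaller than the weight of the determinant of the conormal bundle.

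Here a stratum is given by a one-parameter subgroup $(\la,-c)$ of $G\times\GG_m$ with $c>0$. The weight of the determinant of its conormal bundle is
$$\sum_{\pr\la{\be_k}<c}\big(c-\pr\la{\be_k}\big)-\sum_{\pr\la\alpha>0}\pr\la\alpha\ \ge\ \eta_\la+c\dim V^{\la\le0}\ \ge\ \eta_\la+\frac{cn}2,$$
where $\alpha$ runs over the roots. By Lemma~\ref{weights}, the weights of $P_\mu(i)^\vee\otimes P_\nu(j)$ are at most $\eta_\la+c(i-j)$. This proves the first assertion. For the second, if $\la$ acts nontrivially on $V$, then this last bound is strict. If $\la$ acts trivially, then $\dim V^{\la\le0}=n>n/2$.
\end{proof}

Every $A\in D^b(\cV)$ has a minimal graded free resolution. This is a bounded complex of sums of bundles $P_\mu(j)$ whose differentials strictly increase $j$. We call these bundles the \emph{terms} of $A$, and we call $j$ the \emph{degree} of $P_\mu(j)$. For each integer $a$ the terms of degree $>a$ form a subcomplex, so there is a triangle
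$$A^{>a}\ra A\ra A^{\le a}.$$
Let $\WW(\cV)$ be the triangulated subcategory of objects all of whose terms are admissible. By Lemma~\ref{weights}, it restricts into $\WW(\cX):=\WW_G(\PP(V)^{ss})$.

\subsection{Koszul resolutions}
We use the complexes of \cite{SV1,HLS}. Lemmas~\ref{induction} and~\ref{reduce} are versions of arguments found there.

Let $\la$ be dominant, with centralizer $L$, and let $Q$ be the parabolic subgroup with Lie algebra $(\operatorname{Lie}G)^{\la\le0}$. Consider the maps
$$\cV_L:=[V^\la/(L\times\GG_m)]\xleftarrow{\ s\ }[V^{\la\le0}/(Q\times\GG_m)]\xrightarrow{\ p\ }\cV,$$
and put $\Ind_\la=p_*s^*$. The map $p$ is proper. A subscript or superscript $L$ refers to $L$ acting on $V^\la$. Let $I=\{k\,|\,\pr\la{\be_k}>0\}$. For $J\subseteq I$ put $\be_J=\sum_{k\in J}\be_k$. The character $\omega=\be_I-2(\rho-\rho_L)$ of $L$ has $\la$-weight $\eta_\la$. For $A\in D^b(\cV)$, let $A_a$ be the summand of $A|_{V^\la}$ of $\la$-weight $a$.

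\begin{lemma}\label{induction}
Let $B\in D^b(\cV_L)$ be of pure $\la$-weight $w$.
\begin{enumerate}
\item If $A_a=0$ for $a>w$, then $\RHom(A,\Ind_\la B)=\RHom(A_w,B)$. The same holds on the complement of the nullcone, for $A\in D^b(\cX)$.
\item If $A_a=0$ for $a<w-\eta_\la$, then, up to a shift,
$$\RHom(\Ind_\la B,A)=\RHom\big(B,A_{w-\eta_\la}\otimes\omega\otimes\cO(|I|)\big).$$
\item If $\mu$ is dominant for $G$, then $\Ind_\la P^L_\mu$ is an iterated extension of one copy of $P_\mu$ and of shifts of bundles $P_{\mu'}(-|J|)$, where $\emptyset\ne J\subseteq I$ and $\mu'+\rho\in W(\mu+\rho-\be_J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cohomology on the middle stack is computed by taking sections, then Lie algebra cohomology of the unipotent radical of $Q$, and then $L\times\GG_m$-invariants. The ideal of $V^\la$ in $V^{\la\le0}$ has positive $\la$-weights, and so does the dual of the Lie algebra of the unipotent radical. So if a perfect complex has nonnegative weights along $V^\la$, only the weight zero part of its restriction to $V^\la$ contributes. The same argument applies over the complement of the nullcone, because this complement in $V^{\la\le0}$ is the preimage of an open subset of $V^\la$.

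Part (1) follows by adjunction. So does part (2), since up to a shift $p^!A$ is the twist of $p^*A$ by $\omega\otimes\cO(|I|)$.

For (3), resolve $\cO_{V^{\la\le0}}$ on $V$ by the Koszul complex. Its terms are $\Lambda^k(V/V^{\la\le0})^*\otimes\cO(-k)$, with weights $-\be_J$ for $|J|=k$. Tensor with $V^L_\mu$, induce from $Q$ to $G$, and apply the Borel--Weil--Bott theorem.
\end{proof}

Since $V$ is symmetric, $\De=\De(V^\la)+\sum_{k\in I}[-\frac12,\frac12]\be_k$. So the face $F_\la$ of $\De$ on which $\la$ is maximal satisfies
\begin{equation}\label{face}
F_\la=\tfrac12\be_I+\De(V^\la),\qquad F_\la-\be_J\subseteq\De\quad\text{for all }J\subseteq I.
\end{equation}
Fix a rational $W$-invariant inner product on weights, and let $d(\mu)$ be the distance from $\mu+\rho-\de$ to $\De$. Only finitely many $\mu$ have $d(\mu)$ below a given bound, so we can argue by induction on $d(\mu)$.

\begin{lemma}\label{reduce}
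If $\mu$ is dominant and not admissible, there is an object $C_\mu\in D^b(\cV)$ such that:
\begin{enumerate}
\item $C_\mu$ is an iterated extension of one copy of $P_\mu$ and of shifts of bundles $P_{\mu'}(j)$ with $d(\mu')<d(\mu)$.
\item For all $j$, we have $\RHom_\cV(A,C_\mu(j))=0$ if $A\in\WW(\cV)$, and $\RHom_\cX(A,C_\mu(j))=0$ if $A\in\WW(\cX)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\mu+\rho-\de$ and let $x_0$ be the point of $\De$ nearest to $x$. Let $\la$ be a one-parameter subgroup which corresponds, under the inner product, to a positive multiple of $x-x_0$. Then $x_0\in F_\la$.

We check that $\la$ is dominant. The point $x_0$ is dominant, since otherwise a reflection would bring it closer to $x$. Let $\alpha$ be a positive root. If $(x_0,\alpha)>0$, then $\pr\la\alpha\ge0$ because $\pr\la{s_\alpha x_0}\le\pr\la{x_0}$. If $(x_0,\alpha)=0$, then $\pr\la\alpha>0$ because $(x,\alpha)>0$.

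Put $C_\mu=\Ind_\la P^L_\mu$. For $J\ne\emptyset$, the point $x_0-\be_J$ lies in $\De\setminus F_\la$ by \eqref{face}. Its distance from $x-\be_J$ is $d(\mu)$. It is not the point of $\De$ nearest to $x-\be_J$, for then it would lie in $F_\la$. So (1) follows from Lemma~\ref{induction}(3). The inequality $\pr\la x>\pr\la{x_0}$ says that $\pr\la{\mu-\de}>\eta_\la/2$. So (2) follows from Lemma~\ref{induction}(1).
\end{proof}

\begin{defn}
Let $\mu$ be admissible. An object $S_\mu\in\WW(\cV)$ is \emph{simple of weight $\mu$} if, for all admissible $\nu$,
$$\RHom_\cV(P_\nu(j),S_\mu)=\begin{cases}\CC&\text{if }(\nu,j)=(\mu,0),\\0&\text{otherwise.}\end{cases}$$
\end{defn}

\begin{lemma}\label{simple}
A simple object $S_\mu$ exists for every admissible $\mu$. Every such object satisfies $S_\mu^{>-1}=P_\mu$ and $S_\mu|_\cX=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{reduce} there is a semi-orthogonal decomposition $D^b(\cV)=\langle\{C_\nu(j)\},\WW(\cV)\rangle$. The component in $\WW(\cV)$ of the skyscraper sheaf $V_\mu\otimes\cO_0$ is simple of weight $\mu$.

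If $a$ is the largest degree of a term of $S_\mu$, then $\RHom(P_\nu(a),S_\mu)$ is the graded multiplicity space of $P_\nu(a)$. This gives $S_\mu^{>-1}=P_\mu$. Finally, $\RHom(S_\mu,S_\mu(k))=0$ for $k\gg0$. So every homogeneous invariant of positive degree acts nilpotently on $S_\mu$, and $S_\mu$ is supported on the nullcone.
\end{proof}

Duality takes the window for $-\de$ to the window for $\de$, and it preserves lengths. Dualizing simple objects for $-\de$, we get objects $T_\mu\in\WW(\cV)$ with $T_\mu^{\le0}=P_\mu$ and $T_\mu|_\cX=0$, such that for admissible $\nu$
\begin{equation}\label{cosimple}
\RHom_\cV(T_\mu,P_\nu(j))=\begin{cases}\CC&\text{if }(\nu,j)=(\mu,0),\\0&\text{otherwise.}\end{cases}
\end{equation}

We prove the following statements, together with Theorem~\ref{linear}(2), by induction on $n$, for all $G$ and $\de$ at once:
\begin{itemize}
\item[(A)] The map \eqref{res} is an isomorphism if $\mu,\nu$ are admissible and $i-j<\ell(\nu)$.
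\item[(B)] For each admissible $\mu$ there is a simple object $S_\mu$ whose terms have degrees in $[-\ell(\mu),0]$. Dually, there is an object $T_\mu$ whose terms have degrees in $[0,\ell(\mu)]$.
\end{itemize}
If $n=0$, then $\cX=\emptyset$, all lengths are zero, and $S_\mu=P_\mu$, so everything holds. Assume $n>0$.

\subsection{Exceptionality}
We begin with the boundary weights.

\begin{lemma}\label{boundary}
Let $\mu$ be a boundary weight. There is a simple object $S_\mu$ with terms in degrees $[-\ell(\mu),0]$ such that
$$\RHom_\cV(S_\mu(i),P_\nu(j))=0\qquad\text{if $\nu$ is admissible and }i-j<\ell(\nu).$$
\end{lemma}

\begin{proof}
Choose $\la$ such that $x=\mu+\rho-\de$ lies in the relative interior of $F_\la$. Since $x$ is strictly dominant and $\pr\la{s_\alpha x}\le\pr\la x$ for all roots $\alpha$, the subgroup $\la$ is dominant. We have
$$\dim V^\la<n,\qquad \ell(\mu)=\dim V^\la+|I|.$$
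Apply the induction hypothesis to $L$ acting on $V^\la$, with $\de_L=\de+\omega/2$. By \eqref{face}, an $L$-dominant weight $\kappa$ is admissible for $L$ if and only if $\kappa+\rho-\de\in F_\la$. All such weights satisfy $\pr\la\kappa=w$, where $w=\pr\la\de+\eta_\la/2$. The weight $\mu$ is interior for $L$, so there is a simple object $S^L_\mu$ with terms in degrees $[-\dim V^\la,0]$. Put
$$S_\mu=\Ind_\la S^L_\mu.$$

An admissible weight $\kappa$ of $L$ need not be dominant for $G$. Still, the Koszul computation in the proof of Lemma~\ref{induction}(3) shows that $\Ind_\la P^L_\kappa$ is built from bundles $P_{\kappa'}(-|J|)$ with $J\subseteq I$ and $\kappa'+\rho\in W(\kappa+\rho-\be_J)$. These are admissible by \eqref{face}. So $S_\mu$ lies in $\WW(\cV)$ and has terms in degrees $[-\ell(\mu),0]$.

Let $\nu$ be admissible. Then $(P_\nu)_w$ equals $P_\nu^L$ if $\nu+\rho-\de\in F_\la$, and is zero otherwise. So $S_\mu$ is simple by Lemma~\ref{induction}(1).

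For the vanishing we use Lemma~\ref{induction}(2). We may assume $(P_\nu)_{w-\eta_\la}\ne0$. It is then the lowest $\la$-weight part of $P_\nu$, so it equals $P^L_{u\nu}$, where $u=w_{0,L}w_0$ is the product of the longest elements of the two Weyl groups. Put $\nu'=u\nu+\omega$. Since $u\rho=2\rho_L-\rho$, we have
$$\nu'+\rho_L-\de_L=u(\nu+\rho-\de)+\tfrac12\be_I.$$
The point $u(\nu+\rho-\de)$ lies in $\De$, and $\la$ takes the value $-\eta_\la/2-\pr\la\rho$ on it. So it lies in the face $-F_\la=-\frac12\be_I+\De(V^\la)$. Hence $\nu'$ is admissible for $L$. Every weight of $V$ parallel to a face of $-F_\la$ is a weight of $V^\la$, and $n=\dim V^\la+2|I|$. Therefore $\ell_L(\nu')=\ell(\nu)-|I|$. Up to a shift,
$$\RHom_\cV(S_\mu(i),P_\nu(j))=\RHom_{\cV_L}\big(S^L_\mu(i),P^L_{\nu'}(j+|I|)\big).$$
The terms of $S^L_\mu(i)$ have degree $\le i$, and $i-j-|I|<\ell_L(\nu')$. By (A) for $L$, the right hand side may be computed on the complement of the nullcone of $V^\la$. There $S^L_\mu$ vanishes.
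\end{proof}

For interior weights we have Serre duality on the Artin stack $\cX$.

\begin{lemma}\label{serre}
Let $\mu$ be interior and $A\in\WW(\cX)$. Then, up to a shift,
$$\RHom_\cX(P_\mu(j),A)^*\cong\RHom_\cX(A,P_\mu(j-n)).$$
\end{lemma}

\begin{proof}
We may assume $\cX\neq\emptyset$. Let $G_0$ be the identity component of the kernel of the action on $V$. One-parameter subgroups of $G_0$ vanish on $\De$, whereas no coroot vanishes on $\mu+\rho-\de$. So $G_0$ is a central torus, and it acts on all objects of the window by the same character $\de$. Replacing $G$ by a complementary connected normal subgroup therefore changes neither side. So we may assume that the kernel is finite. By Lemma~\ref{weights},
\begin{equation}\label{strict}
|\pr\la{\chi-\de}|<\eta_\la/2\qquad\text{for all $\la\ne0$ and all weights $\chi$ of $V_\mu$}.
\end{equation}

We claim that there is a stable point. Choose a closed orbit in $V$ whose stabilizer has the smallest possible dimension, and let $R$ be the identity component of this stabilizer. Let $N$ be the sum of the nontrivial $R$-summands of the slice representation. It is symmetric, and for $\la$ in $R$ the numbers $\eta_\la$ for $(R,N)$ and for $(G,V)$ agree. So the $R$-summands of $V_\mu$ are admissible for $N$. By minimality and the slice theorem, $\PP(N)^{ss}=\emptyset$. If $N\ne0$, this contradicts Lemma~\ref{half} for $(R,N)$, applied to the identity map of an admissible bundle. So $N=0$, and $\eta_\la\le0$ for all $\la$ in $R$. By \eqref{strict}, $R$ is trivial. This proves the claim.

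Consider the Kirwan sequence. Since $\dim Y_k=n-1$, Theorem~\ref{blowup} is available for every step. Let $A_k$ be the pull-back of $A$ to $Y_k$, and let $M_k$ be the pull-back of $P_\mu(j)$ tensored with $\omega_{Y_k}$. By symmetry, $\omega_{Y_k}$ has weight zero at all fixed points of one-parameter subgroups. By \eqref{eta}, \eqref{strict} and Lemma~\ref{weights}, for $z\in Z_k$ all the $R_z$-summands of $M_k|_z$ are interior for $N_z$. Thus on a component of $Z_k$ of codimension $c$, the restriction of $M_k$ lies in $\cB_i$ for all $i<c$.

Over that component, $M_{k+1}=b^*M_k((c-1)E)$. So $M_{k+1}/b^*M_k$ is an iterated extension of objects of the categories $\Phi_i(\cB_i)$ with $i\ge1$. Theorem~\ref{blowup} gives
$$\RHom(A_{k+1},M_{k+1})=\RHom(A_k,M_k).$$
Now $M_0=P_\mu(j-n)$, because $\det V$ is trivial. The canonical bundle of $[Y_m/G]$ is $\omega_{Y_m}$, because $\det\operatorname{Lie}G$ is trivial. By Serre duality on this smooth proper Deligne--Mumford stack \cite{Ni}, $\RHom(A_m,M_m)$ is dual, up to a shift, to $\RHom(P_\mu(j),A_m)$. The latter equals $\RHom_\cX(P_\mu(j),A)$, again by Theorem~\ref{blowup}.
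\end{proof}

\begin{proof}[Proof of {\rm(A)}]
Suppose first that $\mu$ is interior. By Lemma~\ref{half} we may assume $n/2<i-j<n$. Then the source of \eqref{res} is zero. By Lemma~\ref{serre}, the target is dual, up to a shift, to $\RHom_\cX(P_\nu(j),P_\mu(i-n))$. This is zero by Lemma~\ref{half}, since $0<j-i+n<n/2$.

For general $\mu$, fix $(\nu,j)$ and use induction on $i<j+\ell(\nu)$. The case $i\le j$ is covered by Lemma~\ref{half}. For the inductive step we may assume that $\mu$ is a boundary weight. Both $\RHom_\cV(S_\mu(i),P_\nu(j))$ and $\RHom_\cX(S_\mu(i),P_\nu(j))$ vanish, by Lemmas~\ref{boundary} and~\ref{simple}. Apart from one copy of $P_\mu(i)$, all terms of $S_\mu(i)$ are admissible of degree $<i$. Restriction is an isomorphism for these terms by induction. Hence it is an isomorphism for $P_\mu(i)$.
\end{proof}

This proves Theorem~\ref{linear}(1). If $P_\mu(i)$ and $P_\nu(j)$ belong to the collection, then $i-j\le-j<\ell(\nu)$. So the collection is strong exceptional, and bundles of equal degree are orthogonal.

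\subsection{Fullness}

\begin{proof}[Proof of {\rm(B)}]
For boundary weights, (B) follows from Lemma~\ref{boundary}, applied to $\de$ and to $-\de$. Let $\mu$ be interior and let $S=S_\mu$ be simple. Let $P_\nu(a)$ be a term of $S$ of the smallest degree. Suppose, for a contradiction, that $a<-n$.

\smallskip

\underline{Case 1: $\nu$ is a boundary weight.} The object $S^{\le a}$ is a direct sum of shifted bundles of degree $a$, one of which is $P_\nu(a)$. So \eqref{cosimple} gives
$$\RHom_\cV(T_\nu(a),S)=\RHom_\cV(T_\nu(a),S^{\le a})\ne0.$$
But the terms of $T_\nu(a)$ have degree at most $a+\ell(\nu)<0$. Since $S$ is simple, the left hand side is zero. This is a contradiction.

\smallskip

\underline{Case 2: $\nu$ is interior.} Since $a$ is the smallest degree, $\RHom_\cV(S,P_\nu(a))\ne0$. Put $t=a+\lfloor n/2\rfloor$. Ignoring shifts, we have
\begin{align*}
\RHom_\cV(S,P_\nu(a))&=\RHom_\cV(S^{\le t},P_\nu(a))&&\text{since }t\ge a,\\
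&=\RHom_\cX(S^{\le t},P_\nu(a))&&\text{by Lemma~\ref{half}},\\
&=\RHom_\cX(P_\nu(a+n),S^{\le t})^*&&\text{by Lemma~\ref{serre}},\\
&=\RHom_\cX(P_\nu(a+n),S^{>t})^*&&\text{since }S|_\cX=0,\\
&=\RHom_\cV(P_\nu(a+n),S^{>t})^*&&\text{by Lemma~\ref{half}},\\
&=\RHom_\cV(P_\nu(a+n),S)^*&&\text{since }t<a+n.
\end{align*}
The last space is zero because $a+n<0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear} -- fullness]
Let $\mathcal A\subseteq\WW(\cX)$ be generated by the collection. We first show that $\mathcal A$ contains $P_\mu(j)$ for all admissible $\mu$ and all $j$.

If $j\le-\ell(\mu)$, then the vanishing of $T_\mu(j)$ on $\cX$ expresses $P_\mu(j)$ through admissible bundles with degrees in $(j,0]$, by (B). Descending induction gives the claim for all $j\le0$. If $j>0$, the vanishing of $S_\mu(j)$ on $\cX$ expresses $P_\mu(j)$ through admissible bundles of smaller degree. Ascending induction finishes the claim.

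The category $D^b(\cX)$ has finite-dimensional $\RHom$'s, since $\cX$ is smooth with projective good quotient. So $\mathcal A$ is an admissible subcategory. It remains to show that an object $A\in\WW(\cX)$ with $\RHom(A,\mathcal A)=0$ is zero. By Lemma~\ref{reduce} and induction on $d(\mu)$, we have $\RHom_\cX(A,P_\mu(j))=0$ for all dominant $\mu$ and all $j$. Therefore $A^\vee$ has no non-equivariant cohomology on the complement of the nullcone in $V$. This variety is quasi-affine, so $A=0$.
\end{proof}

This completes the induction. Theorems~\ref{linear} and~\ref{blowup} are now proved in all dimensions.

\section{Proof of Theorem \ref{main}}\label{sec main}

Let $G$ and $V$ be as in Theorem~\ref{main}, and keep the notation of \S\ref{kirwan}. All windows are taken with $\de=0$. To control the centers $Z_k$, we treat the fixed loci of all connected reductive subgroups at the same time.

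\subsection{Fixed loci in the Kirwan sequence}
By a \emph{pair} $(R,L)$ we mean a connected reductive subgroup $R\subseteq G$ and a reductive subgroup $L$ with
$$C_G(R)^\circ\subseteq L\subseteq N_G(R).$$
Since there is a stable point, $G$ acts on $V$ with finite kernel. So the trace form of $V$ is positive definite on the cocharacters of a maximal torus. Let $H_R\subseteq C_G(R)^\circ$ be the connected subgroup whose Lie algebra consists of the elements orthogonal to $\operatorname{Lie}R$ for this form. Then $H_R$ is normal in $N_G(R)$, we have $N_G(R)^\circ=R\cdot H_R$, and $R\cap H_R$ is finite.

The fixed locus $Y_k^R$ is smooth. It is affine over $Y_k\git G$, so it has a good quotient by $L$. The triple $(Y_k^R,L,H_R)$ is symmetric. Indeed, suppose $\la$ in $H_R$ fixes $y\in Y_k^R$. Then $T_yY_k$ is a self-dual representation of the connected reductive group $R\cdot\la(\GG_m)$, hence so is $(T_yY_k)^R$. In the same way, $V^R$ is a symmetric representation of $H_R$. We write $\WW_L(Y_k^R)$ for the window of this triple. If $\dim R=d_k$, then $H_R$ acts on $Y_k^R$ with finite stabilizers, and so
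\begin{equation}\label{top}
\WW_L(Y_k^R)=D^b_L(Y_k^R)\qquad\text{if }\dim R=d_k.
\end{equation}

We use Luna's criterion \cite{Lu2}: if $R$ fixes a point $y$ of an affine $G$-variety, then $Gy$ is closed if and only if $C_G(R)^\circ y$ is closed. In particular, the $L$-orbits in the smooth variety $Z_k^R$ are closed.

\begin{lemma}\label{fixed}
Let $(R,L)$ be a pair.
\begin{enumerate}
\item $Y_0^R$ is the $L$-semistable locus of $\PP(V^R)$.
\item Let $k<m$. If $Z_k^R=Y_k^R$, then $Y_{k+1}^R$ is empty. Otherwise $Z_k^R$ has positive codimension, and $Y_{k+1}^R$ is the transform of the $L$-variety $Y_k^R$ along $Z_k^R$.
\item $Z_k^R$ is a finite disjoint union of varieties $L\times_{L'}Y_k^{R'}$, where $(R',L')$ is a pair with $R\subseteq R'$, $\dim R'=d_k$ and $L'=L\cap N_G(R')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A semistable line fixed by the connected group $R$ lies in $V^R$. For $v\in V^R$, take a closed $C_G(R)^\circ$-orbit in the closure of $C_G(R)^\circ v$. By Luna's criterion it lies in the unique closed $G$-orbit in the closure of $Gv$. So $v$ is $G$-semistable if and only if it is $C_G(R)^\circ$-semistable, and hence if and only if it is $L$-semistable.

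(2) The proper transform of $Y_k^R$ in $\Bl_{Z_k}Y_k$ is its blow-up along $Z_k^R$. All the varieties involved are smooth, so it suffices to compare points. By the argument in (1), for $y\in Y_k^R$ the closure of $Gy$ meets $Z_k$ if and only if the closure of $Ly$ meets $Z_k^R$. This identifies the points off the exceptional divisor.

For $z\in Z_k^R$, apply (1) to $G_z$ acting on $N_z$. It shows that the $R$-fixed points of $\PP(N_z)^{ss}$ form the $L_z$-semistable locus of $\PP(N_z^R)$. Since $N_z^R$ is the normal space to $Z_k^R$ in $Y_k^R$, this identifies the points on the exceptional divisor. By induction on $k$, each $Y_k^R$ is irreducible or empty. This gives the assertion about the codimension.

(3) For $z\in Z_k$, the group $R$ fixes $z$ if and only if $R\subseteq(G_z)^\circ$. By \eqref{center}, the assignment $z\mapsto(G_z)^\circ$ is an equivariant morphism from $Z_k$ to a finite disjoint union of affine varieties $G/N_G(R')$. Its fiber over $R'$ is $Y_k^{R'}$.

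Comparing tangent spaces shows that the $C_G(R)^\circ$-orbits in $(G/N_G(R'))^R$ are open. So they are closed and finite in number. Hence the conjugates of $R'$ which contain $R$ form finitely many closed $L$-orbits. Their stabilizers $L'$ are reductive by Matsushima's criterion. Finally, if $R\subseteq R'$, then $C_G(R')^\circ\subseteq C_G(R)^\circ\subseteq L$. So $(R',L')$ is a pair.
\end{proof}

\subsection{The collection}
A \emph{block collection} in a triangulated category is a generating set of exceptional objects which can be divided into finitely many blocks, so that distinct objects in a block are orthogonal and the blocks form a semi-orthogonal sequence. The blocks may be infinite.

The union of block collections in the components of a finite semi-orthogonal decomposition is a block collection. Exceptional objects are indecomposable. So the members of a block collection which lie in an orthogonal direct summand form a block collection of that summand.

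\begin{prop}\label{blocks}
For every pair $(R,L)$ and every $k\le m$, the category $\WW_L(Y_k^R)$ has a block collection $\mathcal E_k(R,L)$. If $\Gamma$ is as in Theorem~\ref{main}, then each $\gamma\in\Gamma$ takes $\mathcal E_k(R,L)$ to $\mathcal E_k(\gamma R\gamma^{-1},\gamma L\gamma^{-1})$.
\end{prop}

\begin{proof}
We use induction on $k$, for all pairs at once. If $Y_k^R$ is empty, take the empty collection. For $k=0$, take the bundles \eqref{bundles} for the triple $(V^R,L,H_R)$. They form a block collection by Lemmas~\ref{disconnected} and~\ref{fixed}(1).

Assume the statement for $k$. By Lemma~\ref{fixed}(3) and \eqref{top},
$$D^b_L(Z_k^R)=\bigoplus D^b_{L'}(Y_k^{R'})=\bigoplus\WW_{L'}(Y_k^{R'}).$$
So the collections $\mathcal E_k(R',L')$ together give a block collection $\mathcal F$ in $D^b_L(Z_k^R)$. By the equivariance statement for $\Gamma=G$, it does not depend on the choice of the representatives $R'$. If $Y_{k+1}^R$ is not empty, then Lemma~\ref{fixed}(2) and Theorem~\ref{blowup} show that
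$$\mathcal E_{k+1}(R,L):=b^*\mathcal E_k(R,L)\ \cup\ \bigcup_{j\ge1}\Phi_j(\mathcal F\cap\cB_j)$$
is a block collection in $\WW_L(Y_{k+1}^R)$.

The group $\Gamma$ preserves the trace form and acts on the whole Kirwan sequence. Its action preserves admissibility and lengths, and it commutes with the functors $b^*$ and $\Phi_j$. So the construction is equivariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $R=\{1\}$, $L=G$ and $k=m$. By \eqref{top}, $\mathcal E_m(\{1\},G)$ is a $\Gamma$-invariant block collection in $D^b(\cK(V,G))$. The Euler form is unitriangular on each of its finite subsets. By the Riemann--Roch theorem \cite{To}, this form factors through the cohomology of the inertia stack, which is finite-dimensional. So the collection is finite, and it is a full exceptional collection. Its classes form a basis of $K_0(\cK(V,G))$ permuted by $\Gamma/G$.
\end{proof}

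\begin{exa}
Let $G=\mathrm{SL}_2$ act on binary quartics. Then $\De=[-3,3]$ and $\rho=1$. The admissible weights are $0,1,2$, of lengths $5,5,3$. So Theorem~\ref{linear} gives $13$ vector bundles.

There is one blow-up, along the orbit of $z=[x^2y^2]$. The stabilizer $G_z$ is the normalizer of the maximal torus, and $N_z$ has weights $\pm4$. The admissible characters of length $2$ are $-1,0,1$. Exactly three irreducible representations of $G_z$ contain them, so $\cB_1$ contributes three torsion sheaves. The resulting full exceptional collection has $16$ objects.
\end{exa}

\end{document}
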